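# A chain-rule proof of the Polyanskiy–Verdú bound on the output distribution of good codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyanskiy and Verdú showed that the output distribution of a good code is close in relative entropy to the capacity-achieving one, even when the error probability does not vanish. The known proofs use concentration of measure or reverse hypercontractivity, and they treat discrete and Gaussian channels separately. We give one short proof for all these channels, using only the chain rules and Jensen's inequality. We condition the output on correct decoding and then undo the conditioning one letter at a time.

## 1. Introduction

### Setting

Logarithms are natural. A memoryless channel maps an input letter $x$ to a law $W_x$ on $\mathcal Y$, with density $w(y|x)$. As in [1], the channel is one of the following.

* A discrete memoryless channel (DMC) with finite alphabets, with or without a cost constraint $\sum_i \mathsf c(x_i)\le nP$ on each codeword. Zero transition probabilities are allowed, and $\int dy$ means a sum.
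* The AWGN channel $W_x=\mathcal N(x,1)$, with the constraint $\sum_i x_i^2\le nP$ on each codeword.

Let $C$ be the capacity, $P_Y^*$ the capacity-achieving output distribution, and $P^*_{Y^n}=(P_Y^*)^n$.

A code consists of $M$ codewords $x^n(1),\dots,x^n(M)$ and a decoder. The encoder is deterministic. The decoder may be randomized: on receiving $y^n$, it outputs $m$ with probability $g(m|y^n)$. Let $U$ be the uniformly distributed message and $Y^n$ the channel output. Let $p_m>0$ be the probability of correct decoding given $U=m$, and put

$$L=\frac1M\sum_{m=1}^M\log\frac1{p_m}.$$

If the maximal error probability is at most $\epsilon<1$, then $L\le\log\frac1{1-\epsilon}$.

### Previous results

The main theorem of Polyanskiy and Verdú [1, Theorems 5–7] states that every code with maximal error probability at most $\epsilon<1$ satisfies

$$D(P_{Y^n}\|P^*_{Y^n})\le nC-\log M+a\sqrt n, \tag{1}$$

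where $a$ depends only on $\epsilon$ and the channel. For DMCs with zero transition probabilities, their remainder is the larger $a\sqrt n\log^{3/2}n$ (for $n\ge2$). This extends the vanishing-error result of Shamai and Verdú [2]. Raginsky and Sason [3] refined the constants for DMCs.

The strongest and simplest treatment I know is that of Liu, van Handel and Verdú [4, Section 3]. They obtain (1) for all these channels from the Fano-type inequalities

$$H(U|Y^n)\le L+2\sqrt{(\alpha-1)nL}\quad\text{(DMC)},\qquad H(U|Y^n)\le L+\sqrt{2nL}\quad\text{(AWGN)}, \tag{2}$$

where $\alpha=\sum_y\max_x w(y|x)\le|\mathcal Y|$. Their method, reverse hypercontractivity, also underlies the recent quantum version [5].

### What is new

We give a new proof of the following statement.

**Theorem 1.** *Let $K=|\mathcal Y|$ for a DMC and $K=2$ for the AWGN channel. Every code satisfies*

$$D(P_{Y^n}\|P^*_{Y^n})-(nC-\log M)\;\le\; H(U|Y^n)\;\le\; 3L+4\sqrt{(K-1)nL}.$$

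*In particular, (1) holds for all these channels, all $n\ge1$ and all $0\le\epsilon<1$, with $a=3\ell+4\sqrt{(K-1)\ell}$, where $\ell=\log\frac1{1-\epsilon}$.*

This contains Theorems 5–7 of [1], including the conclusion that $\frac1nD(P_{Y^n}\|P^*_{Y^n})\to0$ for capacity-achieving sequences of codes. The table compares what the proofs need.

| Proof | Inequalities imported for product measures | Other main steps |
|---|---|---|
| [1], three separate arguments | Discrete Poincaré, Gaussian Poincaré, blowing-up lemma | Augustin's converse, random subcodes, list decoding |
| [4], two separate arguments | Reverse hypercontractivity, discrete [6] and Gaussian [7] | Variational formula, semigroup smoothing of the decoding sets, removing the dependence of the smoothing on the codeword |
| Section 2, one argument | None | Conditioning, chain rules, Jensen's inequality for one letter |

Section 3 is not needed for Theorem 1. It shows that changing the one-letter estimate recovers the constants in (2). It also replaces $\sqrt{\alpha-1}$ by $O(\log\alpha)$ for large $\alpha$, which is the optimal order. I have not seen that refinement elsewhere.

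**Ideas taken from earlier work.** Measuring the cost of conditioning by relative entropy goes back to Marton [8]. Conditioning on correct decoding was used for strong converses by Gu and Effros [9] and by Tyagi and Watanabe [10]. The latter also use the telescoping identity of Csiszár and Körner [11], as we do. Those papers bound the rate of a code under the conditioned law. Here we telescope the *difference* between the conditioned and the true equivocation, which retains information about the code's actual output.

## 2. Proof of Theorem 1

Besides the chain rules, we use two standard facts. First, for any law $R$,

$$\mathbb E\,D(P_{V|U}\|R)=I(U;V)+D(P_V\|R)\ \ge\ I(U;V). \tag{3}$$

Second, let $P$ and $\tilde P$ have densities $p$ and $\tilde p$. Jensen's inequality applied to $\mathbb E_{\tilde P}\log(e^fp/\tilde p)$ gives

$$\mathbb E_{\tilde P}f\le D(\tilde P\|P)+\log\mathbb E_Pe^f. \tag{4}$$

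### 2.1 One letter

A small change in the channel cannot increase the mutual information by much, whatever the input distribution.

**Lemma 2.** *Let $U$ have any distribution on a finite set, let $X$ be a function of $U$, and let $Y$ have law $W_X$ given $U$. Let $\tilde Y$ be any $\mathcal Y$-valued random variable with $\delta=\mathbb E\,D(P_{\tilde Y|U}\|W_X)<\infty$. Then, for $b=4(K-1)$ and $0<\lambda\le\frac12$,*

$$I(U;\tilde Y)-I(U;Y)\le\Big(1+\frac1\lambda\Big)\delta+b\lambda. \tag{5}$$

*Proof.* Let $q(y)=\mathbb E\,w(y|X)$ be the density of $Y$, and let $\imath(x,y)=\log\frac{w(y|x)}{q(y)}$. By (3) with $R=P_Y$,

$$I(U;\tilde Y)\le\delta+\mathbb E\,\imath(X,\tilde Y). \tag{6}$$

The last expectation is finite, by (6) and the bound $\imath(x,y)\le-\log P_X(x)$.

Given $U$, draw $Y'$ from $W_X$ independently of $(Y,\tilde Y)$, and set

$$\Delta=\imath(X,Y)-\imath(X,Y').$$

The law of $(U,\tilde Y,Y')$ has relative entropy $\delta$ with respect to that of $(U,Y,Y')$. Also $\mathbb E\,\imath(X,Y')=I(U;Y)$. So (4), with $f=\lambda\imath(x,y)-\lambda\imath(x,y')$, gives

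$$\lambda\big(\mathbb E\,\imath(X,\tilde Y)-I(U;Y)\big)\le\delta+\log\mathbb Ee^{\lambda\Delta}. \tag{7}$$

The law of $\Delta$ is symmetric, so $\mathbb Ee^{\lambda\Delta}=\mathbb E\cosh(\lambda\Delta)$. Comparing the power series of $\cosh$ term by term, we get

$$\log\mathbb Ee^{\lambda\Delta}\le\mathbb Ee^{\lambda\Delta}-1\le\frac{\lambda^2}{s^2}\big(\mathbb Ee^{s\Delta}-1\big)\qquad(0<\lambda\le s). \tag{8}$$

Take $s=\frac12$. Then (6)–(8) give (5), provided that $\mathbb Ee^{\Delta/2}\le K$.

To check this, note that $\sqrt{w(y|x)w(y'|x)}\le k(y,y')$ for every $x$, where

$$k(y,y')=1\quad\text{(DMC)},\qquad k(y,y')=\frac{e^{-(y-y')^2/8}}{\sqrt{2\pi}}\quad\text{(AWGN)}.$$

The Gaussian case is the inequality $(y-x)^2+(y'-x)^2\ge\frac12(y-y')^2$. In both cases $k$ is symmetric and $\int k(y,y')\,dy'=K$. Therefore

$$
\begin{aligned}
\mathbb Ee^{\Delta/2}
&=\iint_{q(y)>0}\mathbb E\Big[w(y|X)\sqrt{w(y|X)w(y'|X)}\Big]\sqrt{\frac{q(y')}{q(y)}}\;dy\,dy'\\
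&\le\iint k(y,y')\sqrt{q(y)q(y')}\;dy\,dy'
\ \le\ \iint k(y,y')\,\frac{q(y)+q(y')}2\;dy\,dy'=K.\qquad\blacksquare
\end{aligned}
$$

### 2.2 The bound on the equivocation

**Step 1: condition on correct decoding.** Given $U=m$, draw $\tilde Y^n$, independently of $Y^n$, from the density

$$\frac{g(m|y^n)}{p_m}\prod_{i=1}^nw(y_i|x_i(m)).$$

Then

$$\delta:=\mathbb E\,D(P_{\tilde Y^n|U}\|P_{Y^n|U})=L+\mathbb E\log g(U|\tilde Y^n).$$

Entropy is at most cross-entropy, so $H(U|\tilde Y^n)\le-\mathbb E\log g(U|\tilde Y^n)$. Hence

$$H(U|\tilde Y^n)+\delta\le L. \tag{9}$$

(For a deterministic decoder, simply $H(U|\tilde Y^n)=0$ and $\delta=L$.)

**Step 2: change one letter at a time.** Let $S_i=(\tilde Y_1,\dots,\tilde Y_{i-1},Y_{i+1},\dots,Y_n)$. The pairs $(S_i,\tilde Y_i)$ and $(S_{i+1},Y_{i+1})$ consist of the same variables. So the first sum below telescopes:

$$
\begin{aligned}
H(U|Y^n)-H(U|\tilde Y^n)
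&=\sum_{i=1}^n\big[H(U|S_i,Y_i)-H(U|S_i,\tilde Y_i)\big]\\
&=\sum_{i=1}^n\big[I(U;\tilde Y_i|S_i)-I(U;Y_i|S_i)\big].
\end{aligned}
\tag{10}
$$

**Step 3: apply the lemma.** Since the encoder is deterministic, the letters $Y_1,\dots,Y_n$ and the vector $\tilde Y^n$ are mutually independent given $U$. Thus, given $(U,S_i)$, the letter $Y_i$ has law $W_{x_i(U)}$ and the letter $\tilde Y_i$ has law $P_{\tilde Y_i|U,\tilde Y^{i-1}}$.

Apply Lemma 2 conditionally on each value of $S_i$, and average. The $i$th term of (10) is then at most

$$\Big(1+\frac1\lambda\Big)\delta_i+b\lambda,\qquad\text{where }\ \delta_i=\mathbb E\,D\big(P_{\tilde Y_i|U,\tilde Y^{i-1}}\,\big\|\,W_{x_i(U)}\big).$$

The chain rule for relative entropy says that $\sum_i\delta_i=\delta$. Summing over $i$ and using (9),

$$H(U|Y^n)\le H(U|\tilde Y^n)+\Big(1+\frac1\lambda\Big)\delta+nb\lambda\le\Big(1+\frac1\lambda\Big)L+nb\lambda. \tag{11}$$

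Choose $1/\lambda=2+\sqrt{nb/L}$, or let $\lambda\to0$ if $L=0$. This gives

$$H(U|Y^n)\le3L+2\sqrt{bnL}=3L+4\sqrt{(K-1)nL},$$

which is the second inequality of Theorem 1.

### 2.3 From equivocation to the output distribution

This step is standard and is shared with the earlier proofs. Every admissible codeword satisfies the classical inequality [12]

$$\sum_{i=1}^nD(W_{x_i}\|P_Y^*)\le nC. \tag{12}$$

So (3) with $R=P^*_{Y^n}$ gives the first inequality of Theorem 1:

$$D(P_{Y^n}\|P^*_{Y^n})\le nC-I(U;Y^n)=nC-\log M+H(U|Y^n).$$

For completeness, we recall the proof of (12). For the AWGN channel it follows from

$$D\big(W_x\,\|\,\mathcal N(0,1+P)\big)=C+\frac{x^2-P}{2(1+P)}.$$

For a DMC, let $T$ be the empirical distribution of the codeword and $P_X^*$ an optimal input distribution. For $0<t<1$, the mixture $tT+(1-t)P_X^*$ meets the cost constraint, so its mutual information is at most $C$. Writing $Q_t$ for its output law, this says

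$$t\sum_xT(x)D(W_x\|Q_t)+(1-t)\sum_xP_X^*(x)D(W_x\|Q_t)\le C.$$

The second sum is at least $C$ by (3), so the first is at most $C$. Letting $t\to0$ gives (12). This completes the proof of Theorem 1. $\blacksquare$

## 3. Sharper constants

Section 2.2 uses the particular channel only through (5). If (5) holds with some constant $b$ for **all** $\lambda>0$, then optimizing (11) gives

$$H(U|Y^n)\le L+2\sqrt{bnL}. \tag{13}$$

By Section 2.3, the right side of (13) can then replace $a\sqrt n$ in (1).

### Discrete channels

**Proposition 3.** *For a DMC and any $0<s\le1$, inequality (13) holds with $b=(\alpha^s-1)/s^2$.*

*Proof.* In the notation of Lemma 2,

$$\mathbb E\big[e^{-\imath(X,Y')}\,\big|\,X,Y\big]\le1,\qquad \mathbb Ee^{\imath(X,Y)}=\sum_{y:\,q(y)>0}\frac{\mathbb E[w(y|X)^2]}{q(y)}\le\alpha.$$

Hence $\mathbb Ee^\Delta\le\alpha$, and Jensen's inequality gives $\mathbb Ee^{s\Delta}\le\alpha^s$. For $\lambda\le s$, (5) now follows from (6)–(8).

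For $\lambda>s$, apply (3) with $R(y)=\max_xw(y|x)/\alpha$ to get $I(U;\tilde Y)\le\delta+\log\alpha$. This implies (5), because $\log\alpha\le(\alpha^s-1)/s\le b\lambda$. $\blacksquare$

The choice $s=1$ gives exactly the discrete bound in (2). When $\alpha\ge e$, the choice $s=1/\log\alpha$ gives

$$H(U|Y^n)\le L+2\sqrt{(e-1)nL}\,\log\alpha. \tag{14}$$

The factor $\log\alpha$ has the optimal order. Take the erasure channel with erasure probability $\frac12$ on a field of size $N$, so that $\alpha=(N+1)/2$. Use a Reed–Solomon code of odd length $n\le N$ and dimension $r=(n+1)/2$. Any $r$ code symbols are independent and uniform, and they determine the message. If $J\sim\mathrm{Bin}(n,\frac12)$ is the number of unerased symbols, then $p_m\ge\mathbb P(J\ge r)=\frac12$, so $L\le\log2$. On the other hand, by the central limit theorem,

$$H(U|Y^n)=\mathbb E(r-J)_+\,\log N\sim\sqrt{\frac n{8\pi}}\,\log N\qquad(n\to\infty).$$

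### The Gaussian channel

Theorem 1 gives $3L+4\sqrt{nL}$, whereas (2) gives $L+\sqrt{2nL}$. The smaller constants can be recovered with one outside result, used only here. It is the one-dimensional case of Talagrand's inequality [13]: any law $Q$ on $\mathbb R$ can be coupled with $\mathcal N(x,1)$ so that the mean squared difference is at most $2D(Q\|\mathcal N(x,1))$. For related uses of this inequality to compare entropies, see [14].

In Lemma 2, couple $\tilde Y$ and $Y$ in this way given $U$, so that $\mathbb E(\tilde Y-Y)^2\le2\delta$. The function

$$y\mapsto\imath(x,y)=-\log\mathbb E\exp\big((X-x)y-\tfrac12(X^2-x^2)\big)$$

is concave, with derivative $x-\mathbb E[X|Y=y]$. Also $\mathbb E(X-\mathbb E[X|Y])^2\le\mathbb E(X-Y)^2=1$. The tangent-line bound and the Cauchy–Schwarz inequality give

$$\mathbb E\,\imath(X,\tilde Y)-I(U;Y)\le\mathbb E\big[(X-\mathbb E[X|Y])(\tilde Y-Y)\big]\le\sqrt{2\delta}\le\frac\delta\lambda+\frac\lambda2.$$

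Together with (6), this is (5) with $b=\frac12$ for all $\lambda>0$. Then (13) is the Gaussian bound in (2).
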